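\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\ham{{\mathcal G}}
\def\sym{{\mathfrak S}}
\def\trans{{\mathcal T}}

\begin{document}
\title[The Gambaudo--Ghys construction preserves the defect]
{The Gambaudo--Ghys construction preserves the defect and is injective in degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishida showed that the Gambaudo--Ghys construction embeds the quasi-morphisms of the braid group into those of the group of area-preserving diffeomorphisms of the $2$-disk. We prove that this embedding preserves the defect exactly. More generally, for every compact oriented surface and every number of strands, the construction is an isometric embedding on second bounded cohomology and a bi-Lipschitz injection on third bounded cohomology. It need not be isometric in degree four. The proofs rest on two theorems about group epimorphisms, one of which says that they all induce injections on third bounded cohomology.
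\end{abstract}
\maketitle

\section{Introduction}
A real function $\phi$ on a group $G$ is a \emph{quasi-morphism} if its coboundary
\[ \delta\phi(g,h)=\phi(g)+\phi(h)-\phi(gh) \]
has finite supremum norm. This norm is the \emph{defect} $D(\phi)$. We write $Q(G)$ for the space of \emph{homogeneous} quasi-morphisms, those which are homomorphisms on cyclic subgroups. They are class functions. We write $H_b^k(G)$ for the real bounded cohomology of the discrete group $G$, with the seminorm $\|\cdot\|$ induced by the supremum norm. The map $Q(G)\to H^2_b(G)$, $\phi\mapsto[\delta\phi]$, kills exactly the homomorphisms.

Let $\Sigma$ be a compact connected oriented surface with an area form $\omega$ of total area one. Let $\ham$ be the group of diffeomorphisms generated by Hamiltonians with compact support in the interior of $\Sigma$. For the disk $D^2$, it consists of all area-preserving diffeomorphisms which are the identity near the boundary. Let $B_n$ and $P_n$ be the braid group and the pure braid group of $\Sigma$. Following Gambaudo and Ghys \cite{gg}, Brandenbursky \cite{b11} defined a linear map $\Gamma_n$ by averaging a quasi-morphism over the braids traced by $n$ random points. Our starting point is the following result.

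\begin{theorem}[Ishida \cite{ishida}]\label{ishida}
For $\Sigma=D^2$ and $\Sigma=S^2$, the map $\Gamma_n\colon Q(B_n)\to Q(\ham)$ is injective.
\end{theorem}

Injectivity for quasi-morphisms has since been extended to other surfaces \cite{bm19,b26b}. Brandenbursky and Marcinkowski \cite{bm22} and Kimura \cite{kimura} extended the construction to maps
\[ \Gamma_n\colon H^k_b(B_n)\to H^k_b(\ham), \]
which do not increase the seminorm. Kimura proved injectivity on reduced exact bounded cohomology in all degrees for three strands on the disk, and analogous results for $2+\chi(\Sigma)$ strands when $\chi(\Sigma)\geq0$. His proof for the disk lifts $P_3\cong F_2\times\Z$ to $\ham$. Nitsche \cite{nitsche} and Brandenbursky \cite{b26a} obtained injectivity on certain spaces of external products.

In the arguments of Ishida and Kimura, the given class is read off from configurations having one point in each of $n$ fixed disks. These have measure at most $n!/n^n$. Our main theorem shows that nevertheless no norm is lost.

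\begin{theorem}\label{main}
For every $\Sigma$ and every $n\geq1$, the map
$\Gamma_n\colon H^2_b(B_n)\to H^2_b(\ham)$
is an isometric embedding. For $\Sigma=D^2$ or $S^2$ and every $\phi\in Q(B_n)$, we have
\[ D(\Gamma_n\phi)=D(\phi). \]
\end{theorem}

This contains Theorem \ref{ishida}. Indeed, the only real homomorphisms in question are the multiples of the linking number on the disk, and the linking number is sent to a non-zero multiple of the Calabi homomorphism. In the next degree we remove the restrictions on the number of strands, on the surface and on the class.

\begin{theorem}\label{three}
For every $\Sigma$ and every $n\geq1$, the map $\Gamma_n\colon H^3_b(B_n)\to H^3_b(\ham)$ is injective, and
\[ \|\Gamma_n\alpha\|\leq\|\alpha\|\leq 13(2e)^n\|\Gamma_n\alpha\|. \]
\end{theorem}

Injectivity here includes the classes of seminorm zero. Both theorems come from the following algebraic result.

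\begin{theorem}\label{epi}
Let $\pi\colon G\to\Lambda$ be an epimorphism with kernel $N$.
\begin{enumerate}
\item[(i)] If $G$ is countable, then $\pi^*\colon H^2_b(\Lambda)\to H^2_b(G)$ has a linear left inverse $\alpha\mapsto\bar\alpha$ such that
\[ \|\alpha-\pi^*\bar\alpha\|=\|\alpha|_N\|,\qquad \|\alpha\|=\|\bar\alpha\|+\|\alpha|_N\|. \]
\item[(ii)] The map $\pi^*\colon H^3_b(\Lambda)\to H^3_b(G)$ is injective, and $\|\alpha\|\leq13\|\pi^*\alpha\|$.
\end{enumerate}
\end{theorem}

Bouarich \cite{bouarich} proved that epimorphisms induce injections in degree two. Whether they do so in all degrees is recorded as an open question in \cite[Example 4.1.2]{mr}, and (ii) settles degree three.

The isometry statement of Theorem \ref{main} is false in degree four (Proposition \ref{four}). We do not determine the best constant in Theorem \ref{three}, and we do not decide whether $\Gamma_n$ is injective for all $n$ in degrees at least four.

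\section{Gambaudo and Ghys' construction and reduction to free groups}

We use the following standard facts; see \cite{frigerio,monod}.
\begin{enumerate}
\item[(F1)] An epimorphism with amenable kernel induces an isometric isomorphism on $H^k_b$. Restriction to a normal subgroup with amenable quotient is an isometric injection. If the quotient is finite, its image is the space of invariant classes.
\item[(F2)] If $c$ is a bounded $k$-cocycle and $\kappa$ an inner automorphism, then $\kappa^*c-c=\delta h$ with $\|h\|\leq k\|c\|$.
\item[(F3)] Alternating a bounded cocycle in homogeneous coordinates does not change its class.
\item[(F4)] $H^2_b(G)$ is a Banach space, and epimorphisms induce isometric injections on $H_b^2$ \cite{bouarich,huber}. For $\phi\in Q(G)$ we have $D(\phi)\leq2\|[\delta\phi]\|$ \cite{bavard}.
\end{enumerate}

Suppose that a group $H$ acts on a probability space $X$, preserving the measure. Let $\gamma\colon H\times X\to G$ be a measurable cocycle, so that $\gamma(gh;x)=\gamma(g;hx)\gamma(h;x)$. Then
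\begin{equation}\label{induce}
\gamma^*c(g_1,\dots,g_k)=\int_X c\bigl(\gamma(g_1;g_2\cdots g_kx),\dots,\gamma(g_k;x)\bigr)\,dx
\end{equation}
defines a map of bounded cochain complexes of norm at most one. Cohomologous cocycles induce the same map on bounded cohomology (see \cite{nitsche}).

Let $X_n$ be the space of ordered configurations of $n$ interior points of $\Sigma$, with the product measure and a base point. Join the base point to each $x\in X_n$ by a path $s_x$, so that the resulting section of the universal cover is Borel. Let $\tilde\ham$ be the group of Hamiltonian isotopies $g=\{g_t\}$ starting at the identity, up to homotopy with fixed ends. Define $\gamma(g;x)\in P_n$ by following $s_x$, then $g_t(x)$, and then $s_{g_1(x)}$ backwards. With loops multiplied from right to left, $\gamma$ is a cocycle. The kernel of $\tilde\ham\to\ham$ is abelian, so (F1) and \eqref{induce} give
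\[ \Gamma_n\colon H^k_b(P_n)\to H^k_b(\tilde\ham)=H^k_b(\ham). \]
In Theorem \ref{ishida}, $\Gamma_n\phi$ is the homogenization of $g\mapsto\int\phi(\gamma(g;x))\,dx$. Hence $[\delta\Gamma_n\phi]=\Gamma_n[\delta\phi]$.

Put $[n]=\{1,\dots,n\}$. An injection $f\colon[n]\to[r]$ gives the Fadell--Neuwirth fibration $X_r\to X_n$, $x\mapsto(x_{f(1)},\dots,x_{f(n)})$. It induces an epimorphism $d_f\colon P_r\to P_n$, defined up to conjugation. The fibration is equivariant and measure-preserving, so
\begin{equation}\label{forget}
\Gamma_r\circ d_f^*=\Gamma_n.
\end{equation}
By (F1) we identify $H^k_b(B_n)$ isometrically with the subspace of $H^k_b(P_n)$ fixed by all $d_\sigma^*$, $\sigma\in\sym_n$. The transfer $\trans=\frac1{n!}\sum_\sigma d_\sigma^*$ projects onto this subspace.

The next proposition combines Ishida's idea of filling the surface by disks with the use of homomorphisms from free groups in \cite{bm22,kimura}.

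\begin{prop}\label{free}
Let $F$ be a countable free group and $p\colon F\to P_r$ a homomorphism. There are homomorphisms $e_f\colon F\to P_n$, one for each map $f\colon[n]\to[r]$, with $e_f=d_f\circ p$ for injective $f$, and with the following property. For every probability vector $a=(a_1,\dots,a_r)$ there is a linear map $R_a\colon H^k_b(\ham)\to H^k_b(F)$ of norm at most one such that
\[ R_a\Gamma_n\alpha=\sum_{f\colon[n]\to[r]}a_{f(1)}\cdots a_{f(n)}\,e_f^*\alpha\qquad(\alpha\in H^k_b(P_n)). \]
\end{prop}

\begin{proof}
All isotopies below have compact support in the interior of $\Sigma$. Take disjoint closed disks $U_1,\dots,U_r$ in the interior, centered at the base points, and let $U$ be their union. For each free generator $s$, choose a smooth isotopy $\{s_t\}$ from the identity such that the centers trace the braid $p(s)$ and $s_1$ is the identity near $U$. Taking products gives an isotopy $\{w_t\}$ for each $w\in F$. The set
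\[ U_f=\{x\in X_n\mid x_j\in U_{f(j)}\text{ for all }j\} \]
is connected. So the loops $t\mapsto w_t(x)$, for $x\in U_f$, define a homomorphism $e_f\colon F\to P_n$ whose conjugacy class is independent of $x$. For injective $f$ we may take $e_f=d_f\circ p$.

Given $\varepsilon>0$, choose an area form $\omega'$ of total area one, equal to $\omega$ near $\partial\Sigma$, with $\sum_i|\int_{U_i}\omega'-a_i|<\varepsilon$. We deform each $\{s_t\}$ to a Hamiltonian isotopy for $\omega'$, keeping its time-one map equal to the identity near $U$. This does not change the $e_f$.

First, Moser's theorem \cite{moser} on the connected surface ${\rm int}\,\Sigma\setminus U$ lets us make $s_1$ preserve $\omega'$. Its parametric version lets us make all $s_t$ preserve $\omega'$, without changing the ends. The flux of this path, in $H^1_c({\rm int}\,\Sigma;\R)$, is represented by a closed form vanishing near $U$, because $U$ is a union of disks. We cancel the flux by composing with a symplectic flow supported away from $U$. Finally, a path of flux zero is homotopic with fixed ends to a Hamiltonian isotopy \cite[Section 10.2]{ms}.

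By Moser's theorem again, $\omega'=\psi^*\omega$ with $\psi$ isotopic to the identity. Conjugating by $\psi$, we obtain a homomorphism $\rho_\varepsilon\colon F\to\tilde\ham$. Each $x\in\psi(U_f)$ is fixed by $\rho_\varepsilon(F)$, and $w\mapsto\gamma(\rho_\varepsilon(w);x)$ is conjugate to $e_f$. The complement of the union of the sets $\psi(U_f)$ has measure at most $n\varepsilon$. So for a bounded $k$-cocycle $c$, (F2) gives
\[ \rho_\varepsilon^*\gamma^*c=\sum_f{\rm vol}(\psi(U_f))\,e_f^*c+\delta h_\varepsilon+c_\varepsilon,
\qquad\|h_\varepsilon\|\leq k\|c\|,\quad\|c_\varepsilon\|\leq n\varepsilon\|c\|. \]
Let $\varepsilon\to0$ along an ultrafilter. The pointwise limit of $\rho_\varepsilon^*$ is a cochain map of norm at most one, and $h_\varepsilon$ has a bounded pointwise limit. The induced map $R_a$ is as required.
\end{proof}

\begin{cor}\label{polar}
For every homomorphism $p\colon F\to P_n$ from a countable free group, there is a linear map $R\colon H^k_b(\ham)\to H^k_b(F)$ of norm at most $(2e)^n$ with $R\circ\Gamma_n=p^*\circ\trans$.
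\end{cor}

\begin{proof}
Take $r=n$. For non-empty $T\subset[n]$, let $a(T)$ be the uniform probability vector on $T$. Then $|T|^nR_{a(T)}\Gamma_n$ is the sum of the $e_f^*$ over maps $f$ with image in $T$. Set
\[ R=\frac1{n!}\sum_T(-1)^{n-|T|}|T|^nR_{a(T)}. \]
By inclusion and exclusion, only the bijections contribute to $R\circ\Gamma_n$. The norm of $R$ is at most $2^nn^n/n!\leq(2e)^n$.
\end{proof}

\begin{remark}
For $\Sigma=D^2$, let $p$ be the inclusion of $F_2$ in $P_3\cong F_2\times\Z$. By (F1), $\Gamma_3$ is injective on $H^k_b(B_3)$ for all $k$. This is Kimura's theorem without passing to reduced cohomology.
\end{remark}

\section{Splitting of the defect and proof of the main theorem}

Let $\pi\colon G\to\Lambda$ be an epimorphism with kernel $N$, and let $\phi\in Q(G)$. We first determine how much $\delta\phi$ varies when its arguments move within cosets of $N$.

\begin{lemma}\label{upper}
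If $\pi(g)=\pi(g')$ and $\pi(h)=\pi(h')$, then
\[ |\delta\phi(g,h)-\delta\phi(g',h')|\leq2D_N,\qquad\text{where }D_N=D(\phi|_N). \]
\end{lemma}

\begin{proof}
If $\pi(x)=\pi(x')$, then $x^mx'^{-m}$ is a product of $m$ conjugates of $xx'^{-1}\in N$. Applying $\phi$, dividing by $m$ and letting $m\to\infty$, we get
\begin{equation}\label{coset}
|\phi(x)-\phi(x')-\phi(xx'^{-1})|\leq D_N.
\end{equation}
For $0\leq j\leq m$, consider the elements $y_j=(gh)^j(g'h')^{-j}$ and $z_j=g'^{\,j-m}g^{m-j}$ of $N$. They satisfy
\[ g^{-1}(y_{j+1}z_{j+1})g=\bigl(h\,(y_jh'y_j^{-1})^{-1}\bigr)\,(y_jz_j). \]
Both factors on the right lie in $N$. Applying \eqref{coset} to the first factor gives
\[ |\phi(y_{j+1}z_{j+1})-\phi(y_jz_j)-\phi(h)+\phi(h')|\leq2D_N. \]
Now $y_0z_0=g'^{-m}g^m$ and $y_mz_m=(gh)^m(g'h')^{-m}$. Sum over $0\leq j<m$, divide by $m$, and let $m\to\infty$.
\end{proof}

For the opposite estimate we average over a random walk on $N$, in the spirit of the double ergodicity of Burger--Monod \cite{burger} and Kaimanovich \cite{kaim}. Assume that $N$ is countable, and fix a symmetric probability measure $\mu$ on $N$ with full support. The next lemma is known (see \cite{kaim}); we recall a short proof.

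\begin{lemma}\label{harmonic}
A bounded function $f$ on $N$ which satisfies $f(x)=\sum_s\mu(s)f(sx)=\sum_s\mu(s)f(xs)$ for all $x$ is constant.
\end{lemma}

\begin{proof}
Put $q(x)=\sum_s\mu(s)(f(xs)-f(x))^2=\sum_s\mu(s)f(xs)^2-f(x)^2$. The second expression shows that the series $\sum_j\int q\,d\mu^{*j}$ telescopes and is at most $\|f\|^2$. By convexity $q(x)\leq\sum_t\mu(t)q(tx)$, so its terms are non-decreasing. Thus they all vanish, and $q=0$.
\end{proof}

In homogeneous coordinates, $\delta\phi$ is the alternating left-invariant cocycle
\[ \Phi(w_0,w_1,w_2)=\phi(w_0^{-1}w_1)+\phi(w_1^{-1}w_2)+\phi(w_2^{-1}w_0). \]

\begin{prop}\label{range}
Put $\nu=\|[\delta\phi]|_N\|$. There is a bounded function $v$ on $G^3$, which depends linearly on $\Phi$ and satisfies the cocycle identity, such that on $g_0N\times g_1N\times g_2N$ we have
\[ \sup\Phi=v(g_0,g_1,g_2)+2\nu,\qquad\inf\Phi=v(g_0,g_1,g_2)-2\nu. \]
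\end{prop}

\begin{proof}
Given a bounded function of finitely many variables in $N$, take its expectation for independent variables of law $\frac1T\sum_{j=1}^T\mu^{*j}$. Let $\E$ denote the limit as $T\to\infty$ along a fixed ultrafilter. This mean is symmetric in the variables. It is unchanged if a variable $u$ is replaced by $su$ and $s$ is averaged with respect to $\mu$. So by Lemma \ref{harmonic}, for bounded $f\colon N^2\to\R$,
\begin{equation}\label{const}
\E\, f(u_0^{-1}xu_1,\ u_2^{-1}yu_3)\quad\text{is independent of }x,y\in N.
\end{equation}
With $u_i,u_i'$ as the averaged variables, define
\begin{align*}
v(g_0,g_1,g_2)&=\E\,\Phi(u_0g_0u_0'^{-1},u_1g_1u_1'^{-1},u_2g_2u_2'^{-1}),\\
h(a)&=\E\,\Phi(a_0u_0,a_1u_1,a_2u_2)\qquad(a\in N^3).
\end{align*}
The function $v$ is linear in $\Phi$ and inherits the cocycle identity. On $N^3$, the difference $h-\Phi$ is the coboundary of the bounded invariant cochain
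\[ (a_0,a_1)\mapsto\E\bigl[\phi(u_0^{-1}a_0^{-1}a_1u_1)-\phi(u_0^{-1})-\phi(a_0^{-1}a_1)-\phi(u_1)\bigr]. \]
Since $h$ is alternating, it follows that $\sup h=-\inf h\geq\nu$.

Fix $g_0,g_1,g_2$. For $a,b\in N^3$ put
\[ w_i=a_iu_ig_i(b_iu_i')^{-1}\in g_iN,\quad x_{ij}=(a_iu_i)^{-1}a_ju_j,\quad y_{ij}=(b_iu'_i)^{-1}b_ju'_j. \]
The element $w_i^{-1}w_j$ is conjugate to $g_i^{-1}x_{ij}g_jy_{ij}^{-1}$. Therefore
\[ \phi(w_i^{-1}w_j)=\phi(x_{ij})-\phi(y_{ij})+f_{ij}(x_{ij},y_{ij}), \]
where $f_{ij}(x,y)=\phi(g_i^{-1}xg_jy^{-1})-\phi(x)+\phi(y)$ is bounded on $N^2$. Sum over $(i,j)=(0,1),(1,2),(2,0)$ and apply \eqref{const}. We obtain
\[ \E\,\Phi(w_0,w_1,w_2)=h(a)-h(b)+v(g_0,g_1,g_2), \]
where the constant term is identified by taking all $a_i=b_i=1$.

Thus $\sup\Phi\geq v+2\nu$ and $\inf\Phi\leq v-2\nu$ on the product of the cosets. On the other hand, Lemma \ref{upper} and (F4) give $\sup\Phi-\inf\Phi\leq2D_N\leq4\nu$ there. Hence both inequalities are equalities.
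\end{proof}

\begin{cor}\label{half}
For every group $G$ and every $\phi\in Q(G)$, $D(\phi)=2\|[\delta\phi]\|$.
\end{cor}

\begin{proof}
For countable $G$, take $N=G$ and note that $\sup\Phi=-\inf\Phi=D(\phi)$. In general, for each finitely generated subgroup and each $0<\varepsilon<1$, we get a bounded function $b$ on that subgroup with $\|\delta\phi+\delta b\|\leq D(\phi)/2+\varepsilon$ there. The identity $\delta b(g,g)=2b(g)-b(g^2)$ gives $\|b\|\leq\|\delta b\|$, so these functions are uniformly bounded. A pointwise cluster point shows that $\|[\delta\phi]\|\leq D(\phi)/2$. The reverse inequality is in (F4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{epi} (i)]
By (F4) we may replace $G$ by a countable free group mapping onto it, and $N$ by its preimage. Then $\alpha=[\delta\phi]$ for some $\phi\in Q(G)$, and $\Phi$ depends linearly on $\alpha$. By Proposition \ref{range}, $v$ is the midpoint of the range of $\Phi$ on a product of cosets. It is therefore left-invariant and descends to $\Lambda^3$. Let $\bar\alpha\in H^2_b(\Lambda)$ be its class, which is linear in $\alpha$.

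For $g\in G$, the restriction of $\alpha$ to $\langle g\rangle N$ has norm $\nu$ by (F1). So $|\Phi|\leq2\nu$ on this subgroup, and Proposition \ref{range} forces $v=0$ there. Since $G$ is free, $v$ is the coboundary of a quasi-morphism $\psi$. As $v$ vanishes on cyclic subgroups, $\psi$ is homogeneous. Proposition \ref{range} now says that
\[ D(\phi-\psi)=2\nu,\qquad D(\phi)=D(\psi)+2\nu. \]
By Corollary \ref{half} and (F4), these are the required equalities. If $\alpha=\pi^*\beta$, then $\nu=0$, so $\pi^*\bar\alpha=\alpha$ and $\bar\alpha=\beta$.
\end{proof}

A linear projection $E$ of a Banach space is an \emph{$L$-projection} if $\|x\|=\|Ex\|+\|x-Ex\|$ for all $x$. Any two $L$-projections commute, and their product is an $L$-projection \cite[Theorem I.1.10]{hww}. In particular, an $L$-projection is determined by its range.

For countable $G$, Theorem \ref{epi} (i) provides an $L$-projection $E_N$ of $H^2_b(G)$ onto the classes pulled back from $G/N$. For two normal subgroups we have
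\begin{equation}\label{product}
E_NE_{N'}=E_{NN'}.
\end{equation}
To see this it suffices to compare ranges, and we may pull back to a free group. There, by Lemma \ref{upper}, $[\delta\phi]$ comes from the quotient by $N$ if and only if $\delta\phi$ depends only on the cosets of its arguments modulo $N$. This holds for both $N$ and $N'$ if and only if it holds for $NN'$.

We apply this to $P_r$. For $T\subset[r]$, let $N_T$ be the kernel of the homomorphism which retains the strands in $T$. If $i\notin T$, then
\[ N_T=N_{[r]\setminus\{i\}}\,N_{T\cup\{i\}}. \]
Indeed, by the Fadell--Neuwirth fibration, the strands $T\cup\{i\}$ of a braid in $N_T$ can be represented by a loop in which only the $i$-th point moves. After a perturbation this point avoids all the other base points, and the loop gives an element of $N_{[r]\setminus\{i\}}$.

Write $E_i$ for the $L$-projection associated with $N_{[r]\setminus\{i\}}$. By \eqref{product}, $\prod_{i\notin T}E_i$ is the $L$-projection onto the classes pulled back from the strands in $T$. Put
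\[ \Pi_T=\prod_{i\notin T}E_i\prod_{i\in T}(1-E_i). \]
Applying the $E_i$ one after another, we find
\begin{equation}\label{lone}
\beta=\sum_{T\subset[r]}\Pi_T\beta,\qquad\|\beta\|=\sum_{T\subset[r]}\|\Pi_T\beta\|\qquad(\beta\in H^2_b(P_r)).
\end{equation}

\begin{lemma}\label{component}
Let $\alpha\in H^2_b(B_n)$. There are classes $\alpha_k\in H^2_b(B_k)$, $0\leq k\leq n$, with $\Pi_{[k]}\alpha_k=\alpha_k$, such that for every injection $f\colon[n]\to[r]$ and every $T\subset[r]$,
\[ \Pi_Td_f^*\alpha=\begin{cases}d_T^*\alpha_{|T|}&\text{if }T\subset f([n]),\\0&\text{otherwise.}\end{cases} \]
Here $d_T$ stands for $d_g$, with $g$ any enumeration of $T$.
\end{lemma}

\begin{proof}
The map $d_f^*$ is an isometry onto the range of $\prod_{i\notin f([n])}E_i$. This gives the second case. On that range, $E_{f(j)}$ restricts to the $L$-projection onto the classes pulled back from the strands $f([n]\setminus\{j\})$. By uniqueness of $L$-projections, $E_{f(j)}d_f^*=d_f^*E_j$. Hence
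\begin{equation}\label{natural}
\Pi_{f(S)}d_f^*=d_f^*\Pi_S\qquad(S\subset[n]).
\end{equation}
Let $\iota\colon[k]\to[n]$ be the inclusion, and define $\alpha_k\in H^2_b(P_k)$ by $d_\iota^*\alpha_k=\Pi_{[k]}\alpha$. Then $\Pi_{[k]}\alpha_k=\alpha_k$, by \eqref{natural} for $\iota$.

Given an enumeration $g\colon[k]\to T\subset f([n])$, choose $\sigma\in\sym_n$ with $f\sigma\iota=g$. Since $d_\sigma^*\alpha=\alpha$,
\[ \Pi_Td_f^*\alpha=\Pi_Td_{f\sigma}^*\alpha=d_{f\sigma}^*\Pi_{[k]}\alpha=d_g^*\alpha_k. \]
The left side does not depend on $g$, so $\alpha_k$ is $\sym_k$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha\in H^2_b(B_n)$ and $r\geq n$, and let $I$ be the set of injections $[n]\to[r]$. For fixed $T$, Lemma \ref{component} shows that the non-zero vectors among the $\Pi_Td_f^*\alpha$, $f\in I$, are all equal. By \eqref{lone},
\[ \Bigl\|\sum_{f\in I}d_f^*\alpha\Bigr\|=\sum_T\sum_{f\in I}\|\Pi_Td_f^*\alpha\|=\sum_{f\in I}\|d_f^*\alpha\|=|I|\,\|\alpha\|. \]
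Apply Proposition \ref{free} to an epimorphism $p\colon F\to P_r$ and $a=(1/r,\dots,1/r)$. Since $p^*$ is isometric, we obtain
\[ \|\alpha\|\geq\|\Gamma_n\alpha\|\geq\|R_a\Gamma_n\alpha\|\geq\frac{|I|}{r^n}\|\alpha\|-\Bigl(1-\frac{|I|}{r^n}\Bigr)\|\alpha\|. \]
As $r\to\infty$, the ratio $|I|/r^n$ tends to $1$. So $\Gamma_n$ is isometric. The statement on defects follows from Corollary \ref{half}.
\end{proof}

\section{The homomorphism $\Gamma_n$ in degrees three and four}

To push a primitive down from $G$ to $\Lambda$, we take its supremum over lifts. This works provided that two faces of a $3$-simplex can be maximized at the same time, so we must make their lifts agree along the common edge. We achieve this in wreath products, by a finite form of Rokhlin's lemma.

\begin{proof}[Proof of Theorem \ref{epi} (ii)]
By (F3), $\alpha$ is represented by a bounded inhomogeneous cocycle $a$ which vanishes whenever one argument is $1$. Let $b$ be any bounded $2$-cochain on $G$, and put $\eta=\|\pi^*a-\delta b\|$. We shall find a bounded $2$-cochain $\bar b$ on $\Lambda$ with
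\begin{equation}\label{goal}
\|a-\delta\bar b\|\leq13\eta.
\end{equation}
The case $\eta=0$ gives injectivity, and the infimum over $b$ gives the estimate.

For a non-empty finite set $Y$, let $G_Y$ be the group of bijections $g$ of $Y\times G$ of the form
\[ (y,x)\mapsto(gy,\ g[y]x), \]
where $y\mapsto gy$ is a permutation of $Y$ and the \emph{labels} $g[y]\in G$ all have the same image in $\Lambda$. We denote this image by $\pi(g)$. The labels form a cocycle over $Y$ with the uniform measure. So \eqref{induce} turns $b$ into a cochain $b_Y$ on $G_Y$ with $\|b_Y\|\leq\|b\|$ and $\|\pi^*a-\delta b_Y\|\leq\eta$. Fix an integer $L\geq1$ and put
\[ \lambda(g)=\frac1L\sum_{j=1}^Lb_Y(g^j,g),\qquad B=b_Y-\delta\lambda. \]
Then $\|B\|\leq4\|b\|$ and $\|\pi^*a-\delta B\|\leq\eta$. The cochains $B$ have three further properties.
\begin{enumerate}
\item[(a)] Let $s,s'$ be permutations of a non-empty finite set $Z$, and let $g\times s\in G_{Y\times Z}$ have label $g[y]$ at $(y,z)$. Then $B(g\times s,h\times s')=B(g,h)$.
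\item[(b)] Changing the labels of $g$ or of $h$ at $\theta|Y|$ points, within their coset, changes $B(g,h)$ by at most $C\theta$. Here $C$ depends only on $L$ and $\|b\|$.
\item[(c)] If $\pi(t)=1$, then $|B(tgt^{-1},tht^{-1})-B(g,h)|\leq\varepsilon_L:=12\eta+12\|b\|/L$.
\end{enumerate}
Property (a) is immediate. For (b), note that $B(g,h)$ is the average over $y$ of a quantity bounded by $4\|b\|$. This quantity involves only the labels at points $wy$, where $w$ runs over a finite list of words in $g,h$ depending only on $L$.

For (c), write $g'=tgt^{-1}$, $h'=tht^{-1}$ and $\beta(g)=b_Y(t,g)-b_Y(g',t)$. Expanding the coboundaries gives
\[ b_Y(g,h)-b_Y(g',h')-\delta\beta(g,h)=\delta b_Y(t,g,h)-\delta b_Y(g',t,h)+\delta b_Y(g',h',t). \]
The right side has absolute value at most $3\eta$, since $\pi^*a$ vanishes on these three triples. Apply this to the pairs $(g^j,g)$ and average over $1\leq j\leq L$. The terms $\delta\beta(g^j,g)$ sum to $(L+1)\beta(g)-\beta(g^{L+1})$, so
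\[ |\lambda(g)-\lambda(g')-\beta(g)|\leq3\eta+4\|b\|/L. \]
Using this for $g$, $h$ and $gh$, we obtain (c).

Now define
\[ M(q,q')=\sup\{B(g,h)\mid Y\text{ finite},\ g,h\in G_Y,\ \pi(g)=q,\ \pi(h)=q'\}. \]
Then $\|M\|\leq4\|b\|$. We claim that $\|a-\delta M\|\leq\eta+\varepsilon_L$.

Fix $q_1,q_2,q_3\in\Lambda$. Take a lift $(g_2,g_3)$ of $(q_2,q_3)$ to $G_Y$ and a lift $(g,h)$ of $(q_1,q_2q_3)$ to $G_{Y'}$. Let $m$ be a multiple of $|Y|!\,|Y'|!$. Using (a), replace both sets by $Y\times Y'\times\Z/m\Z$, where $g_3$ and $h$ shift the last factor and all other actions on the added factors are trivial. Now all cycles of the permutations underlying $g_2g_3$ and $h$ have length $m$. After renaming the points for the pair $(g,h)$, these two permutations coincide. None of this changes $B(g_2,g_3)$ or $B(g,h)$.

On each cycle $y_0,\dots,y_{m-1}$, where $y_{j+1}=hy_j$, set
\[ t[y_0]=1,\qquad t[y_{j+1}]=(g_2g_3)[y_j]\;t[y_j]\;h[y_j]^{-1}\qquad(0\leq j\leq m-2). \]
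These labels lie in $N$. With the trivial permutation they define an element $t$ with $\pi(t)=1$. The labels of $tht^{-1}$ and $g_2g_3$ differ at no more than one point of each cycle. Put $g_1=tgt^{-1}$. By (b) and (c), $B(g,h)\leq B(g_1,g_2g_3)+\varepsilon_L+C/m$. Since $\delta B(g_1,g_2,g_3)\leq a(q_1,q_2,q_3)+\eta$, it follows that
\[ B(g_2,g_3)+B(g,h)\leq a(q_1,q_2,q_3)+M(q_1q_2,q_3)+M(q_1,q_2)+\eta+\varepsilon_L+C/m. \]
Let $m\to\infty$, and then take the supremum over both lifts. This gives $\delta M\leq a+\eta+\varepsilon_L$.

For the other inequality, take lifts $(g_1,g_2)$ of $(q_1,q_2)$ and $(h,g)$ of $(q_1q_2,q_3)$. Match $h$ with $g_1g_2$ in the same way, and put $g_3=tgt^{-1}$. Then
\[ B(g_1,g_2)+B(h,g)\leq-a(q_1,q_2,q_3)+M(q_2,q_3)+M(q_1,q_2q_3)+\eta+\varepsilon_L+C/m, \]
whence $\delta M\geq a-\eta-\varepsilon_L$. This proves the claim.

The cochains $M$ are bounded independently of $L$. Any pointwise cluster point $\bar b$ as $L\to\infty$ satisfies \eqref{goal}.
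\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Apply Corollary \ref{polar} to an epimorphism $p\colon F\to P_n$. For $\alpha\in H^3_b(B_n)$ we get $R\Gamma_n\alpha=p^*\alpha$. Both assertions follow from Theorem \ref{epi} (ii).
\end{proof}

\begin{remark}
The sequence $H^2_b(G)\to H^2_b(N)^G\to H^3_b(\Lambda)\to H^3_b(G)$ is exact \cite[Theorem 12.4.2]{monod}. So Theorem \ref{epi} also shows that every $G$-invariant class in $H^2_b(N)$ extends to $G$. For countable $G$, the space $H^2_b(G)$ is thus isometric to the $\ell^1$-sum of $H^2_b(\Lambda)$ and $H^2_b(N)^G$.
\end{remark}

Theorem \ref{main} does not extend to all degrees.

\begin{prop}\label{four}
Let $\Sigma$ be closed of genus two. There is a class $\alpha\in H^4_b(B_2)$ with $\|\alpha\|\geq\frac23$ and $\|\Gamma_2\alpha\|\leq\frac23-\frac1{72}$.
\end{prop}

\begin{proof}
Let $P_1=\pi_1(\Sigma)$ act on the circle through a hyperbolic structure. Let $u\in H^2_b(P_1)$ be the class of the orientation cocycle, which takes values in $\{0,\pm1\}$. Let $\alpha$ be the cup product of the two pull-backs of $u$ to $P_2$. It is $\sym_2$-invariant.

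Cut $\Sigma$ into two one-holed tori with fundamental groups $A_1,A_2$. Moving one point in each gives a homomorphism $A_1\times A_2\to P_2$, which pulls $\alpha$ back to $u|_{A_1}\times u|_{A_2}$. The action of $A_i$ is semi-conjugate to that of a lattice in ${\rm PSL}_2(\R)$. So this product is the restriction to a lattice in ${\rm PSL}_2(\R)^2$ of a bounded class representing $\pi^{-2}$ times the volume class of $\mathbb H^2\times\mathbb H^2$. Restriction to a lattice is isometric \cite[Section 8.6]{monod}, and the volume class has norm $\frac23\pi^2$ by Bucher-Karlsson \cite{bucher}. Hence $\|\alpha\|\geq\frac23$.

By Fubini's theorem, $\Gamma_2\alpha=\Gamma_1u\cup\Gamma_1u$. As in \cite{bucher}, we estimate the alternated cup product. For alternating $2$-cocycles $w,w'$ on $\{0,\dots,4\}$, put $w_{ij}=w(0,i,j)$. The value $\langle w,w'\rangle$ of the alternation of $w\cup w'$ on $(0,\dots,4)$ is given by
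\[ 6\langle w,w'\rangle=w_{12}w'_{34}-w_{13}w'_{24}+w_{14}w'_{23}+w_{23}w'_{14}-w_{24}w'_{13}+w_{34}w'_{12}. \]
Indeed, $w$ and $w'$ correspond to constant $2$-forms on the $4$-simplex, and each choice of the vertex shared by the two triangles contributes the same multiple of their wedge product.

Suppose that $w,w'$ are orientation cocycles of circular orders on the five points. Renumbering changes only the sign, so we may assume $w'_{ij}=1$ for $0<i<j$. The right side becomes $w(1,2,3)+w_{14}-w_{24}+w_{34}$. Therefore $|\langle w,w'\rangle|\leq\frac23$ and $|\langle w',w'\rangle|=\frac13$.

On any five elements of $\tilde\ham$, the cocycle \eqref{induce} representing $\Gamma_1u$ is an average of orientation cocycles of five points of the circle. Breaking ties at random, we write it as a convex combination $\sum p_jw^{(j)}$ of the $24$ circular orders. Its alternated square has absolute value at most $\frac23-\frac13\sum p_j^2\leq\frac23-\frac1{72}$. We conclude by (F3).
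\end{proof}

\section{Kernel and image of the homomorphism $\Gamma_n$}

On quasi-morphisms of the pure braid group, Ishida \cite{ishida} identified the kernel of $\Gamma_n$ with that of the transfer. Our results give the following refinement.

\begin{prop}
For $k=2,3$, the maps $\Gamma_n$ and $\trans$ have the same kernel on $H^k_b(P_n)$. For $\alpha\in H^2_b(P_n)$ we have $\|\Gamma_n\alpha\|=\|\trans\alpha\|$.
\end{prop}

\begin{proof}
By \eqref{forget}, $\Gamma_n=\Gamma_n\circ\trans$. Apply Theorems \ref{main} and \ref{three} to $\trans\alpha$.
\end{proof}

In degree two we can also describe how different numbers of strands interact. Let $V_k\subset H^2_b(B_k)$ be the subspace fixed by $\Pi_{[k]}$. By Theorem \ref{epi} (i) and symmetry, it consists of the classes whose norm is unchanged by restriction to ${\rm Ker}(P_k\to P_{k-1})$.

\begin{prop}
The image of $\Gamma_n\colon H^2_b(P_n)\to H^2_b(\ham)$ is $\bigoplus_{k=1}^n\Gamma_k(V_k)$, and
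\[ \Bigl\|\sum_{k=1}^n\Gamma_k\beta_k\Bigr\|=\sum_{k=1}^n\|\beta_k\|\qquad(\beta_k\in V_k). \]
\end{prop}

\begin{proof}
Since $\Gamma_n=\Gamma_n\circ\trans$, it suffices to consider $\alpha\in H^2_b(B_n)$. Lemma \ref{component} and \eqref{lone} give $\alpha=\sum_{T\subset[n]}d_T^*\alpha_{|T|}$, with $\alpha_k\in V_k$ and $\alpha_0=0$. By \eqref{forget}, $\Gamma_n\alpha=\sum_k\binom nk\Gamma_k\alpha_k$.

Conversely, given $\beta_k\in V_k$, put
\[ \alpha=\sum_{\emptyset\neq T\subset[n]}\binom n{|T|}^{-1}d_T^*\beta_{|T|}\in H^2_b(B_n). \]
Then $\Gamma_n\alpha=\sum_k\Gamma_k\beta_k$. By \eqref{natural} and \eqref{lone}, $\|\alpha\|=\sum_k\|\beta_k\|$. Theorem \ref{main} gives the norm identity, which also shows that the sum is direct.
\end{proof}

\end{document}
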